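# Uniqueness of semistable limits from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langer proved that two Gieseker semistable limits of the same module over a Lie algebroid are S-equivalent. We deduce this from one four-term exact sequence, by reducing the two models modulo a high power of the uniformizer. The same method gives short proofs of his refinements on strong S-equivalence and S-completeness.

## 1. Introduction

Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and arbitrary residue field $k$. Let $X$ be a projective $R$-scheme with a relatively ample line bundle $\mathcal O_X(1)$.

Let $\Lambda$ be a sheaf of associative unital $R$-algebras on $X$, with an $R$-algebra homomorphism $\mathcal O_X\to\Lambda$. Thus $R$ is central in $\Lambda$, but $\mathcal O_X$ need not be. A *module* means a left $\Lambda$-module that is coherent over $\mathcal O_X$. Modules on $X_k$ are those killed by $\pi$, and $E_k=E/\pi E$. Taking $\Lambda$ to be the enveloping algebra of an $R$-Lie algebroid $L$ gives the coherent $L$-modules.

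**Theorem A.** *Let $E$ and $F$ be $R$-flat modules of relative dimension $d$, and let $\varphi:E_K\to F_K$ be an isomorphism of $\Lambda_K$-modules.*

1. *If $E_k$ and $F_k$ are Gieseker semistable, they are S-equivalent.*
2. *If $E_k$ and $F_k$ are Gieseker polystable, they are isomorphic.*
3. *If one of them is Gieseker stable and the other is Gieseker semistable, then $\pi^a\varphi$ extends to an isomorphism $E\to F$ for some $a\in\mathbb Z$.*

For a smooth Lie algebroid this is the main theorem of Langer's paper [La, Theorem 0.1].

### Previous proofs

Langton [Lt] treated torsion-free sheaves and slope stability when one limit is stable. Where a moduli space has been constructed by geometric invariant theory, as in [Si], the S-equivalence of limits follows from its separatedness. The direct algebraic proofs that I know are of two kinds.

* **Chains of modifications.** One joins $E$ to $F$ by elementary modifications, proves that all intermediate special fibres are semistable, and compares consecutive ones. See Abramovich–Polishchuk [AP, §4], Greb–Toma [GT, §4] and Pavel–Toma [PT, §4]. Langer's proof is of this kind and follows an argument of Gabber [Ka, Variant 2.5.2].
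* **Opposite filtrations.** One constructs filtrations of $E_k$ and $F_k$, identifies their graded pieces, and proves that the pieces are semistable. See Li [Li, §§4–5] and, in the language of S-completeness, Alper–Halpern-Leistner–Heinloth [AHH, Lemma 8.4].

Analytic versions appear in [To, Theorem 6.4] and [Zh, Appendix A].

### What is new

The contribution is a proof of Theorem A that needs neither construction. Rescale so that $\pi^nF\subset E\subset F$. The kernel and the cokernel of
$$E/\pi^nE\longrightarrow F/\pi^nF$$
are both isomorphic to $F/E$. The source and target are semistable on the thickened fibre, so they have the same Jordan–Hölder factors. These are the factors of $E_k$ and of $F_k$ respectively, each repeated $n$ times. Divide by $n$.

There are no intermediate models, no filtrations to match, and no Harder–Narasimhan theory. The only outside inputs are the basic properties of Hilbert polynomials and the Jordan–Hölder theorem for abelian categories. **Sections 2 and 3 contain the entire proof.**

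Sections 4 and 5 derive Langer's refinements [La, Theorems 3.2 and 3.4] by the same method. One clause of his Theorem 3.2 is false as stated in the arXiv version. We give a counterexample and prove the sharp replacement; Theorem A is not affected. His separate results on the existence of moduli spaces and on the Hodge–Hitchin morphism are not treated here.

The ingredients have precedents. Lemma 1 is standard and goes back to Seshadri [Ses]. The count is in the spirit of the Brauer–Nesbitt theorem on reductions of lattices [Ser, §15.2] and of specialization in $K$-theory (compare [Li, §4]). Semistability for objects killed by a power of $\pi$ is used in [Fa] and [B+]. I have not seen these ideas combined into the proof below.

## 2. Semistability on thickened fibres

**Lemma 1.** *Let $\mathcal T$ be an abelian category. Let $\theta$ be a function from its objects to an ordered abelian group that is additive on short exact sequences. Consider the full subcategory*
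$$\mathcal S=\{M:\ \theta(M)=0\ \text{ and }\ \theta(N)\le 0\text{ for all }N\subset M\}.$$

* *(a) A subobject or quotient of an object of $\mathcal S$ lies in $\mathcal S$ if $\theta$ vanishes on it.*
* *(b) Kernels, images and cokernels of morphisms between objects of $\mathcal S$ lie in $\mathcal S$. In particular, $\mathcal S$ is abelian.*
* *(c) $\mathcal S$ is closed under extensions.*

*Proof.* (a) This is clear for subobjects. If $M\in\mathcal S$ and $\theta(M/N)=0$, then $\theta(N)=0$. Hence $\theta(N'/N)=\theta(N')\le0$ for $N\subset N'\subset M$.

(b) For $u:M\to M'$ in $\mathcal S$, the values $\theta(\ker u)$ and $\theta(\operatorname{im}u)$ are $\le 0$ and have sum $0$. So both vanish, and so does $\theta(\operatorname{coker}u)$. Apply (a).

(c) Let $M'\subset M$ with $M'$ and $M/M'$ in $\mathcal S$. Then $\theta(M)=0$, and for $N\subset M$ we have
$$\theta(N)=\theta(N\cap M')+\theta\big((N+M')/M'\big)\le0.\qquad\blacksquare$$

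Now let $\mathcal T$ be the abelian category of modules that are killed by a power of $\pi$ and have support of dimension at most $d$. For $M\in\mathcal T$ put
$$P_M(m)=\sum_i(-1)^i\operatorname{length}_R H^i(X,M(m)).$$
This is additive in $M$, so it is the sum of the ordinary Hilbert polynomials of the sheaves $\pi^iM/\pi^{i+1}M$ on $X_k$. For $M\ne0$ it is therefore a polynomial of degree $\dim M$ with positive leading coefficient. Let $r(M)\in\mathbb Z_{\ge0}$ be $d!$ times its coefficient of $m^d$. We order polynomials by their values at $m\gg0$.

We recall the usual definitions for a $d$-dimensional module $M$ on $X_k$.

* $M$ is *pure* if it has no nonzero submodule of smaller dimension. This is the same as purity of the underlying sheaf, because the action of $\Lambda$ cannot enlarge the support of a section.
* $M$ is *Gieseker semistable* if it is pure and $P_N/r(N)\le P_M/r(M)$ for all submodules $0\ne N\subsetneq M$. It is *stable* if these inequalities are strict.
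* $M$ is *polystable* if it is a direct sum of stable modules with the same reduced Hilbert polynomial $P/r$.
* A *Jordan–Hölder filtration* of a semistable $M$ is a filtration whose factors are stable with the same reduced Hilbert polynomial as $M$. Two semistable modules are *S-equivalent* if these factors agree up to order and isomorphism.

Fix a reduced Hilbert polynomial $p$ of degree $d$, and apply Lemma 1 to
$$\theta(M)=P_M-r(M)\,p.$$
A nonzero module $N$ with $r(N)=0$ has $\theta(N)=P_N>0$. This has two consequences.

First, $r$ is a positive integer on each nonzero object of $\mathcal S$, so every object of $\mathcal S$ has finite length in $\mathcal S$. By the Jordan–Hölder theorem, the multiplicity $[M:T]$ of a simple object $T$ of $\mathcal S$ is well defined and additive in $M\in\mathcal S$.

Second, the nonzero objects of $\mathcal S$ killed by $\pi$ are exactly the Gieseker semistable modules with reduced Hilbert polynomial $p$. Such an object is simple in $\mathcal S$ exactly when it is stable. So its composition series in $\mathcal S$ are its Jordan–Hölder filtrations.

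## 3. Proof of Theorem A

By flatness, $E\subset E[1/\pi]$ and $F\subset F[1/\pi]$. These localizations are the direct images of $E_K$ and $F_K$ on $X$, so $\varphi$ identifies them as $\Lambda$-modules. Since $E$ and $F$ are coherent and $X$ is quasi-compact, a power of $\pi$ carries each into the other. After multiplying $\varphi$ by a power of $\pi$, we may assume that
$$\pi^nF\subset E\subset F\qquad\text{for some }n\ge1.\tag{1}$$
Put $Q=F/E$. Since $\pi^nF/\pi^nE\cong Q$, we have an exact sequence
$$\boxed{\,0\longrightarrow Q\longrightarrow E/\pi^nE\longrightarrow F/\pi^nF\longrightarrow Q\longrightarrow0.\,}\tag{2}$$
By flatness, $E/\pi^nE$ is an iterated extension of $n$ copies of $E_k$, and likewise for $F$. Thus (2) lies in $\mathcal T$, and it gives $P_{E_k}=P_{F_k}$.

*Part 1.* Take $p$ to be the common reduced Hilbert polynomial of $E_k$ and $F_k$. The middle terms of (2) lie in $\mathcal S$ by Lemma 1(c), and so $Q\in\mathcal S$ by Lemma 1(b). Hence, for every simple object $T$ of $\mathcal S$,
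$$n\,[E_k:T]=[E/\pi^nE:T]=[F/\pi^nF:T]=n\,[F_k:T].$$
So $E_k$ and $F_k$ are S-equivalent.

*Part 2.* A polystable module is the direct sum of its Jordan–Hölder factors, so this follows from part 1.

*Part 3.* Since $F\ne\pi F$, (1) shows that $E\not\subset\pi^{n+1}F$. Let $b$ be the largest integer with $E\subset\pi^bF$, and replace $E$ by $\pi^{-b}E$. Then (1) still holds, and the map $E_k\to F_k$ is nonzero. By part 1, both $E_k$ and $F_k$ are simple in $\mathcal S$, so this map is an isomorphism. Its cokernel is $Q/\pi Q$. Therefore $Q=\pi Q=\dots=\pi^nQ=0$, that is, $E=F$. $\blacksquare$

## 4. Strong S-equivalence

Fix $0\le d'\le d$. Call an object of $\mathcal T$ *small* if it is zero or has dimension less than $d'$. Let $\operatorname{Coh}_{d,d'}$ be the category of modules on $X_k$ of dimension at most $d$, modulo the Serre subcategory of small ones.

In the following definitions, polynomials are compared in the lexicographically ordered group
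$$\Gamma=\mathbb Q[m]\big/\{\text{polynomials of degree}<d'\}.$$

* A module $M$ on $X_k$ is *semistable in* $\operatorname{Coh}_{d,d'}$ if it is small, or if it has dimension $d$ and $r(M)P_N\le r(N)P_M$ for all submodules $N$.
* In the second case, it is *stable* if the inequality is strict whenever neither $N$ nor $M/N$ is small.
* It is *polystable* if it is isomorphic in $\operatorname{Coh}_{d,d'}$ to a direct sum of stable modules with the same reduced Hilbert polynomial.
* Two semistable modules are *strongly S-equivalent* if they have finite filtrations whose factors are, up to order, isomorphic as modules on $X_k$. Each factor must be either small, or semistable with the same reduced Hilbert polynomial as the whole module.

The case $d'=0$ is Gieseker stability. The case $d'=d-1$ is slope stability with torsion allowed in codimension at least two, which is the setting of [La, Theorem 0.2].

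**Theorem B.** *Let $E$ and $F$ be $R$-flat modules with an isomorphism $\varphi:E_K\to F_K$. Suppose that $E_k$ and $F_k$ are semistable in $\operatorname{Coh}_{d,d'}$.*

1. *$E_k$ and $F_k$ are strongly S-equivalent.*
2. *If both are polystable in $\operatorname{Coh}_{d,d'}$, they are isomorphic in $\operatorname{Coh}_{d,d'}$.*
3. *If $F_k$ is pure and is stable in $\operatorname{Coh}_{d,d'}$, then some $\pi^a\varphi$ extends to an injection $E\to F$ with small cokernel. This injection is an isomorphism if and only if $E_k$ is pure.*

Part 1 asks for filtrations, and we use the standard opposite ones (compare [Li], [AHH]). Reduction modulo powers of $\pi$ makes their semistability immediate. The transitivity of strong S-equivalence, which is needed in [La] and proved there in §2.3, is not used.

*Proof.* Normalize as in (1). By (2), $P_{E_k}=P_{F_k}$ in $\mathbb Q[m]$. Let $p$ be the common reduced Hilbert polynomial, or any choice if both fibres are small. Define $\mathcal S\subset\mathcal T$ as before, but with $\theta$ taking values in $\Gamma$. The objects of $\mathcal S$ killed by $\pi$ are the small modules on $X_k$ and the semistable ones with reduced Hilbert polynomial $p$ in $\Gamma$.

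*Part 1.* For $j\in\mathbb Z$ put $M_j=E\cap\pi^jF$. Then
$$M_j=E\quad(j\le0),\qquad M_j=\pi^jF\quad(j\ge n).\tag{3}$$
Set
$$A_j=M_j/\pi M_{j-1},\qquad B_j=M_j/M_{j+1},\qquad G_j=M_j/(M_{j+1}+\pi M_{j-1}).$$
Since $M_j\cap\pi E=\pi M_{j-1}$, the inclusion $M_j\subset E$ embeds $A_j$ in $E_k$. Since $M_j\cap\pi^{j+1}F=M_{j+1}$, multiplication by $\pi^{-j}$ embeds $B_j$ in $F_k$. We obtain filtrations
$$E_k=A_0\supset\dots\supset A_{n+1}=0,\qquad 0=B_{-1}\subset\dots\subset B_n=F_k,$$
in which $B_{j-1}\hookrightarrow B_j$ is induced by multiplication by $\pi$. Hence
$$A_j/A_{j+1}\cong G_j\cong B_j/B_{j-1}.$$

For $j\ge0$, the module $E/M_j$ is the image of $E/\pi^jE\to F/\pi^jF$, so it lies in $\mathcal S$ by Lemma 1. By the same lemma, so do $B_j=\ker(E/M_{j+1}\to E/M_j)$ and $G_j=B_j/B_{j-1}$. This proves part 1.

*Part 2.* The functions $\theta$ and $r$ vanish on small modules, so they descend to $\operatorname{Coh}_{d,d'}$. By Lemma 1 applied there, the semistable objects with $\theta=0$ form an abelian category. Its objects have finite length, since $r$ is positive on the nonzero ones. By part 1, $E_k$ and $F_k$ have the same composition factors in this category. If they are polystable, they are the direct sums of those factors.

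*Part 3.* As in Section 3, rescale so that $u:E_k\to F_k$ is nonzero. Its image $I$ has dimension $d$ because $F_k$ is pure, and $\theta(I)=0$ by Lemma 1(b). Stability forces $F_k/I=Q/\pi Q$ to be small. So $Q$, which has the same support, is small.

Since $P_{E_k}=P_{F_k}$, the modules $\ker u$ and $Q/\pi Q$ have the same Hilbert polynomial. In particular $\ker u$ is small. If $E_k$ is pure, then $\ker u=0$, so $Q/\pi Q=0$ and $Q=0$. Conversely, if $E=F$, then $E_k$ is pure. $\blacksquare$

**Example 2 (purity of both fibres is necessary).** Theorems 3.2(3) and 0.2(3) in the arXiv version of [La] assert that $E\cong F$ in the situation of part 3, without assuming that $E_k$ is pure. This can fail when $d'>0$.

Take $R=k[[\pi]]$, $X=\mathbb P^2_R$, $\Lambda=\mathcal O_X$ and $(d,d')=(2,1)$. Let $y$ be a $k$-point of $X_k$, and put
$$F=\mathcal O_X,\qquad E=\ker\big(\mathcal O_X\to k(y)\big).$$
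Both are $R$-flat, $E_K=F_K$, and $F_k$ is pure and stable. Sequence (2) with $n=1$ reads
$$0\to k(y)\to E_k\to\mathcal O_{\mathbb P^2_k}\to k(y)\to0.$$
So $E_k$ is isomorphic to $F_k$ in $\operatorname{Coh}_{2,1}$ and is stable there. But $E_k$ has torsion, so $E\not\cong F$.

## 5. S-completeness

Let $D=R[s,t]/(st-\pi)$, graded by $\deg s=1$ and $\deg t=-1$, and let $\overline{\mathrm{ST}}_R=[\operatorname{Spec}D/\mathbb G_m]$ as in [AHH]. A family of modules over $\overline{\mathrm{ST}}_R$ is a graded $\Lambda\otimes_RD$-module that is coherent on $X\times_R\operatorname{Spec}D$ and flat over $D$.

The complement of the origin $0=\{s=t=0\}$ consists of two copies of $\operatorname{Spec}R$ glued along $\operatorname{Spec}K$. A family over it is therefore a triple $(E,F,\varphi)$ as above. S-completeness of the stack of semistable modules [La, Theorem 3.4] is the following statement, applied to $X=Y\times\operatorname{Spec}R$ for a projective scheme $Y$ over a ground field.

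**Corollary C.** *Every family over $\overline{\mathrm{ST}}_R\setminus0$ whose fibres are semistable in $\operatorname{Coh}_{d,d'}$ extends uniquely to such a family over $\overline{\mathrm{ST}}_R$.*

*Proof.* We use the standard extension from [AHH]. Inside $D_{st}=K[t^{\pm1}]$, the ring $D$ is the intersection of $D_t=R[t^{\pm1}]$ and $D_s=R[s^{\pm1}]$. Tensoring with a flat module preserves this intersection. So any flat extension is canonically isomorphic to
$$\mathcal M=E[t^{\pm1}]\cap F[s^{\pm1}]=\bigoplus_{j\in\mathbb Z}(E\cap\pi^jF)\,t^{-j}.$$
This proves uniqueness.

Multiplying $\varphi$ by a power of $\pi$ only shifts the grading of $\mathcal M$, so we may assume (1). By (3), $\mathcal M$ is generated over $D$ by its pieces of degrees $0,\dots,n$. Also by (3), $\mathcal M_t=E[t^{\pm1}]$ and $\mathcal M_s=F[s^{\pm1}]$. Thus $\mathcal M$ is coherent and extends the given family.

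Multiplication by $t$ is injective on $\mathcal M$. On $\mathcal M/t\mathcal M=\bigoplus B_j$, the element $s$ acts by the injections $B_{j-1}\to B_j$. The Koszul resolution of $k=D/(t,s)$ therefore gives $\operatorname{Tor}_1^D(\mathcal M,k)=0$.

We now use the local criterion of flatness [St, Tag 00MK]: if $A\to A'$ is a local homomorphism of noetherian local rings, then a finite $A'$-module $N$ with $\operatorname{Tor}^A_1(N,A/\mathfrak m_A)=0$ is flat over $A$. It shows that $\mathcal M$ is flat at the points above the origin, and hence everywhere.

The fibre at the origin is $\bigoplus G_j$, which lies in $\mathcal S$ by Section 4. If semistability is tested on geometric fibres, the conclusion is the same. Indeed, Hilbert polynomials do not change under a field extension $k'/k$, so Lemma 1(a) applies over $k'$ to $B_j\otimes k'\subset F_k\otimes k'$ and then to $G_j\otimes k'$. $\blacksquare$
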